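\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Diamond$\par\medskip}

\begin{document}

\title{A quartic surface behind the DGR-system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semmel and van Straten proved, using computer algebra, that the general fibre of the system of Dorizzi, Grammaticos and Ramani is an affine part of an abelian surface of type $(1,6)$. We give a short proof by hand, for all values of the deformation parameter at once, by writing the fibre as a double cover of an open part of a quartic in $\P^3$.
\end{abstract}

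\maketitle

\section{Integrable Cubic Potentials}

Two independent Poisson-commuting polynomials $H,G$ on the symplectic space $\C^4$ form an {\em integrable system}. A general fibre $\cF$ of the moment map $(H,G):\C^4\lra\C^2$ is a smooth affine surface, on which the hamiltonian vector fields $\chi_H$ and $\chi_G$ commute and are pointwise independent. The system is {\em algebraic completely integrable} if $\cF$ is an open part of an abelian surface on which both fields are linear, that is, translation invariant.

The integrable homogeneous cubic potentials in the plane were classified by {\sc Maciejewski} and {\sc Przybylska} \cite{MP}. Next to the potentials of {\sc H\'enon--Heiles} type, the list contains one due to {\sc Dorizzi, Grammaticos} and {\sc Ramani}. With a linear term added by {\sc Hietarinta}, its hamiltonian reads
\[
H=\frac12(p_1^2+p_2^2)+q_1^3+\frac12q_1q_2^2+\frac{\sqrt{-3}}{18}q_2^3+aq_1,\qquad a\in\C;
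\]
see \cite[\S1]{SvS} for the history. We call this the {\em DGR-system}. Its second integral is quartic in the momenta and will be written down in section 3.

The fibres were identified by {\sc Semmel} \cite{Semmel} for $a=0$, and by {\sc Semmel} and {\sc van Straten} \cite{SvS} in general. They follow the method of {\sc Adler, van Moerbeke} and {\sc Vanhaecke} \cite{ACI}. Laurent solutions lead to a map to $\P^5$. A computation in {\tt Singular} shows that the closure of the image of a fibre is a smooth surface, given by four cubics and six quartics. The vector fields are then extended by computing Wronskians for a second map, to $\P^{23}$. We know of no other proof in the literature. The purpose of this note is to prove their theorem in a way that can be checked entirely by hand.

\bigskip
\centerline{{\bf Theorem} (Semmel--van Straten)}
\medskip
{\em For every $a\in\C$ the DGR-system is algebraic completely integrable. A general fibre is the complement of an irreducible curve $\cD$ in an abelian surface $\cA$, on which the hamiltonian vector fields are linear. The curve $\cD$ has geometric genus $4$, has a single singular point, of type $D_4$, and defines a polarisation of type $(1,6)$. For $a=0$ one has $\cA\simeq E\times E$, where $E$ is the elliptic curve with an automorphism of order $6$.}

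\section{The double cover strategy}

Reversing the momenta is an involution $\iota$ of $\cF$, and the quotient by $\iota$ is much easier to compactify than $\cF$ itself. Three $\iota$-invariant polynomials $x,y,z$ satisfy one equation of degree four, which we obtain by eliminating one variable from two {\em linear} equations. The fibre is a double cover of the complement of a plane cubic $\cC$ and four skew lines in this quartic. The completed cover is branched along the lines, which become $(-1)$-curves and can be contracted. The lines meet $\cC$ in $3+1+1+1$ points. The six branch points account for the genus $4$, and the line with three of them accounts for the triple point. To see that the resulting surface is abelian, it is then enough to examine the single field $\chi_H$ at a general point of the boundary.

Several ingredients are borrowed. Up to constant factors, the polynomials $x,w,y,z,r$ below are the functions $\varphi_1,\varphi_2,\varphi_3,\varphi_4,\psi_{23}$ found in \cite{SvS} from the Laurent solutions. We take over these formulas, but none of the results of that paper. Mapping a Kummer surface to projective space by even sections is classical, see {\sc Bauer} \cite{Bauer}. {\sc Piovan} and {\sc Vanhaecke} \cite{PV} compute such images for systems already known to be algebraic completely integrable, whereas we argue in the opposite direction. An early direct completion of a fibre is that of {\sc Mumford}, in the appendix to \cite{AvM}. The criterion in part {\bf A} of our appendix is a form of the complex Liouville theorem of \cite{ACI}, and the symmetry used for $a=0$ is the one used in \cite{SvS}. Our contribution consists of the two linear equations, the quartic, and the compactification built from it.

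\section{Two linear equations for the DGR-system}

We use the coordinates $q,x,p,\xi$ given by
\[ q_1=q,\qquad p_1=p,\qquad q_2=2\sqrt{-3}\,x,\qquad p_2=2\sqrt{-3}\,\xi .\]
Then
\[ H=\tfrac12p^2-6\xi^2+q^3-6qx^2+4x^3+aq ,\]
and, with a dot denoting the derivative along $\chi_H$,
\[ \dot q=p,\qquad \dot x=\xi,\qquad \dot p=-3q^2+6x^2-a,\qquad \dot\xi=x^2-qx .\]
Put $s:=q+x$ and
\begin{align*}
w&:=xp-2s\xi, & y&:=2\xi^2+(q-2x)x^2,\\
r&:=p\xi+(q-2x)sx, & z&:=sy+2\xi w+ax^2 .
\end{align*}
These satisfy $xr=\xi w+sy$, so that also $z=xr+\xi w+ax^2$. Differentiation gives
\begin{equation}\label{dot}
\dot y=xw,\quad \dot w=-r-y-ax,\quad \dot r=qw-a\xi,\quad \dot z=x^2w-y\xi .
\end{equation}
The second integral is
\[ K:=2xw^2+3y^2+2ry+a(z+3xy). \]
Indeed, \eqref{dot} yields $\dot K=2w(\xi w+sy-xr)=0$.

We write $h,k$ for the values of $H,K$, abbreviate $m:=h+3y+ax$, and define four polynomials in $x,y,z$:
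\begin{align*}
L&:=y^2-4x^2z,\\
M&:=yz+(k-az)x,\\
N&:=-yz+(k-az-3y^2)x-2ax^2y-4x^4m,\\
T&:=z^2+3xyz+(az-3y^2-4hy-3k)x^2+2ax^3y+a^2x^4 .
\end{align*}

\head{Proposition:} With $h=H$ and $k=K$, the following identities hold on $\C^4$:
\begin{gather}
\tfrac12p^2=m-s^2(s-3x)-as,\label{p}\\
2\xi^2=y+3x^3-sx^2,\quad 2\xi w=z-ax^2-sy,\quad w^2=2x^2m-2sz,\label{quad}\\
Ls=N,\qquad Ms=-T.\label{lin}
\end{gather}

\head{proof:} The factorisation $q^3-6qx^2+4x^3=(q-2x)(s^2-3x^2)$ gives \eqref{p}. The first two identities in \eqref{quad} are the definitions of $y$ and $z$. The third follows from \eqref{p}:
\[ w^2+2sz=(w+2s\xi)^2+2s^2(y-2\xi^2)+2asx^2=2x^2m .\]
Now multiply $K$ by $x$, and insert this value of $w^2$ and $2xr=z-ax^2+sy$. The result is
\[ kx=(y^2-4x^2z)s+4x^4m+3xy^2+yz+2ax^2y+axz ,\]
which says $Ls=N$. Finally, inserting \eqref{quad} into $(2\xi w)^2-4\xi^2w^2=0$ gives
\begin{align*}
0={}&Ls^2+(2yz+2ax^2y+12x^3z+4x^4m)s\\
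&+(z-ax^2)^2-4x^2m(y+3x^3).
\end{align*}
The coefficient of $s$ is $M-N-3xL$, and the second line is $T+3xN$. So the right hand side equals $(s-3x)(Ls-N)+Ms+T$, and $Ms=-T$.\done

\head{Remark:} Written out, the integral is
\begin{align*}
K={}&4p\xi^3+12\xi^4+2x^3p^2-6(q+2x)x^2p\xi\\
&+12(q^2+2qx-2x^2)x\xi^2+(q-2x)^2(2q+5x)x^3\\
&+a\bigl((q^2+2qx-8x^2)x^2+2xp\xi-2(q-2x)\xi^2\bigr)+a^2x^2 .
\end{align*}
In the coordinates $Q=2x$, $P=-6\xi$ of \cite[\S3]{SvS}, the integral used there is $G=-6K$. (In the arXiv version the coefficient $-\frac32$ of $a(q^2+qQ-2Q^2)Q^2$ is misprinted as $-\frac23$.)

\section{The quartic in $\P^3$}

Fix $a\in\C$ and put $k':=k-a^3/27$. From now on we assume:
\begin{equation}\tag{$*$}
\begin{gathered}
(h,k)\text{ is a regular value of }(H,K),\\
k\,k'\,(h^2-4k)(h^2-4k')\neq0 .
\end{gathered}
\end{equation}
By generic smoothness this holds for general $(h,k)$. On the plane $q=x=0$ the functions $H,K$ restrict to the binary forms $\frac12p^2-6\xi^2$ and $4\xi^3(p+3\xi)$. These have no common factor, so $(H,K)$ is surjective. Hence
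\[ \cF:=\{H=h,\ K=k\} \]
is non-empty and smooth of pure dimension two, and $\chi_H,\chi_K$ span its tangent planes.

Eliminating $s$ from \eqref{lin} gives $MN+LT=0$. The two products are multiplied out in part {\bf B} of the appendix. One finds
\begin{equation}\label{phi}
MN+LT=x^2\,\Phi ,
\end{equation}
where $\Phi(x,y,z)$ has degree four, with top homogeneous parts
\begin{align*}
\Phi_4&=-(3y+ax)\bigl(y^3-axy^2+4x(z^2-hxz+kx^2)\bigr),\\
\Phi_3&=-4z^3+2ay^2z+2a^2xyz+12kx^2z-4hy^3-4hkx^3 .
\end{align*}
With $h=H$, $k=K$, the equation $x^2\Phi=0$ is a polynomial identity on $\C^4$, so we may cancel $x^2$. Thus $(x,y,z)$ defines a morphism
\[ \pi:\cF\lra S \]
to the projective quartic $S\subset\P^3$ with affine equation $\Phi=0$. The plane at infinity, with coordinates $(x:y:z)$, cuts $S$ in the line $\ell_0$ and the cubic $\cC$ given by the two factors of $\Phi_4$.

The geometry of $S$ is governed by the polynomial
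\[ f(\lambda):=2\lambda^3-a\lambda^2+k .\]
Its critical values are $f(0)=k$ and $f(a/3)=k'$, and moreover $f(-a/6)=k'$. By $(*)$ it has three distinct roots $\lambda_1,\lambda_2,\lambda_3$, all different from $0$ and $-a/6$. Their squares are distinct too, because $f(\lambda)-f(-\lambda)=4\lambda^3$. Let $\ell_i\subset\P^3$ be the line
\[ y=2\lambda_ix,\qquad z=\lambda_i^2\qquad(i=1,2,3). \]
Its point at infinity is $(1:2\lambda_i:0)$. By the above properties of the roots, the four lines $\ell_0,\dots,\ell_3$ are pairwise disjoint.

\head{Proposition:}\\
(i) The cubic $\cC$ is smooth and meets $\ell_0$ in three distinct points. The surface $S$ is smooth along $\cC\cup\ell_0$. In particular it has only finitely many singular points, and so is reduced and irreducible.\\
(ii) The locus $L=M=0$ in $S\cap\C^3$ is the affine part of $\ell_1\cup\ell_2\cup\ell_3$.\\
(iii) On this locus $N$ and $T$ have no common zero, and $S$ is smooth.

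\head{proof:} (i) In the chart $(1:2\lambda:z)$ the cubic has the Weierstrass form
\[ z^2-hz+f(\lambda)=0 .\]
It is smooth, as $h^2/4$ is not a critical value of $f$. It meets $\ell_0$ in $(0:0:1)$ and in the points $(1:-a/3:z_j)$, where $z_1,z_2$ are the roots of $z^2-hz+k'$. By $(*)$ these roots are distinct and non-zero.

A singular point of $S$ at infinity is a singular point of $\{\Phi_4=0\}$ at which $\Phi_3$ vanishes. The only candidates are the three points just found. But $\Phi_3(0,0,1)=-4$, and from $h=z_1+z_2$, $k'=z_1z_2$ we get
\[ \Phi_3(1,-a/3,z_j)=-4(z_j^3-3k'z_j+hk')=-4z_j(z_1-z_2)^2\neq0 .\]

(ii) For $x\neq0$ use the coordinates $x,\lambda,z$ with $y=2\lambda x$. Then
\begin{equation}\label{LM}
L=4x^2(\lambda^2-z),\qquad M=x\bigl(k+(2\lambda-a)z\bigr),
\end{equation}
so $L=M=0$ means $z=\lambda^2$ and $f(\lambda)=0$. This gives the three lines, which lie on $S$ by \eqref{phi}. For $x=0$, the equations $L=M=0$ mean $y=0$. The cubic polynomial $\Phi(0,0,z)=(k-az)^2-4z^3$ has the three distinct roots $\lambda_i^2$, so we obtain no further points.

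(iii) Let $\lambda=\lambda_i$ and $n:=6\lambda+a$. Substituting $y=2\lambda x$, $z=\lambda^2$ and $k=a\lambda^2-2\lambda^3$ gives
\[ N=-4x\nu,\qquad T=(3\lambda^2+nx^2)^2-8\lambda\nu ,\]
where
\[ \nu:=\lambda^3+a\lambda x^2+hx^3+x^2(3\lambda^2+nx^2). \]
At $x=0$ we have $T=\lambda^4\neq0$. So at a common zero we have $x\ne0$, $\nu=0$ and $nx^2=-3\lambda^2$. Replacing $\lambda^3$ by $-\lambda nx^2/3$ turns $\nu=0$ into $3hx=2\lambda(3\lambda-a)$. Squaring and multiplying by $n/\lambda^2$, we arrive at
\[ -27h^2=4(6\lambda+a)(3\lambda-a)^2=4(a^3-27k)=-108k' ,\]
which contradicts $(*)$.

At the point of $\ell_i$ with $x=0$ we have $\partial_z\Phi\neq0$, since $\lambda_i^2$ is a simple root of $\Phi(0,0,z)$. At the other affine points $dL$ and $dM$ are independent, since the two brackets in \eqref{LM} have Jacobian determinant $f'(\lambda_i)\ne0$ with respect to $\lambda,z$. There \eqref{phi} gives $x^2d\Phi=N\,dM+T\,dL\neq0$.\done

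\section{Compactification of the fibre}

Let $U:=S\setminus(\cC\cup\ell_0\cup\dots\cup\ell_3)$. We regard $s=N/L$ and
\[ R:=y+3x^3-sx^2 \]
as rational functions on $S$, so that $2\xi^2=R$ on $\cF$. The top homogeneous parts of $N$ and $L$ are $-4x^4(3y+ax)$ and $-4x^2z$. Therefore $R/x^4$ has order zero along $\cC$, and
\begin{equation}\label{res}
\frac{R}{x^4}\Big|_{\cC}=-\frac{3y+ax}{z}\,.
\end{equation}
This function on $\cC$ has three simple zeros, at $\ell_0\cap\cC$, and three simple poles, at the points $\ell_i\cap\cC=(1:2\lambda_i:0)$. In particular $R$ is not a square in $\C(S)$. Let $Y\lra S$ be the normalisation of $S$ in the field $\C(S)(\sqrt R)$. It is an irreducible projective surface.

\head{Proposition:}\\
(i) The fibre $\cF$ is isomorphic to the preimage of $U$ in $Y$.\\
(ii) The branch curve of $Y\lra S$ is $\ell_0\cup\dots\cup\ell_3$, and $Y$ is smooth.\\
(iii) Contracting the preimages of the four lines gives a smooth projective surface $\cA$ with $\cF=\cA\setminus\cD$. Here $\cD$ is an irreducible curve of geometric genus $4$, whose only singularity is an ordinary triple point.

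\head{proof:} (i) By \eqref{lin}, at a point of $\cF$ with $L=M=0$ we would have $N=T=0$. So the proposition of section 4 shows that $\pi(\cF)\subset U$, and that $U$ is the union of the affine open sets $L\neq0$ and $M\neq0$ of $S\cap\C^3$. Over each of them $q=s-x$ is the pull-back of a regular function by \eqref{lin}, and $p,\xi$ are integral by \eqref{p} and \eqref{quad}. Hence $\pi:\cF\lra U$ is finite, and every component of $\cF$ dominates $U$.

A point of $\cF$ over a general point of $U$ is determined by its image and the sign of $\xi=\pm\sqrt{R/2}$. Indeed, \eqref{quad} then gives $w$, and $p=(w+2s\xi)/x$. As $R$ is not a square, both signs occur on each component. So $\cF$ is irreducible, with function field $\C(S)(\sqrt R)$. Being smooth and finite over $U$, it is the normalisation of $U$ in this field.

(ii) The branch curve $B$ is the union of the curves along which $R$ has odd order. At a smooth point of $S$ the local ring is factorial. We can therefore write $R/x^4=b\varphi^2$ with $\varphi$ rational and $b$ regular and square-free. Near that point $B$ is given by $b=0$, and $Y$ by $\zeta^2=b$.

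On $\cF$ the covering involution is $\iota:(p,\xi)\mapsto(-p,-\xi)$. It preserves $H$ and $K$ and changes the sign of the symplectic form, hence of $\chi_H$ and $\chi_K$. So it acts as $-1$ on the tangent plane at a fixed point, and its fixed points are isolated. Thus $B$ does not meet $U$. Nor does it contain $\cC$, so it is a union of some of the four disjoint lines. At each of the six points where \eqref{res} has odd order, $b$ must vanish. Every line passes through one of these points, so $B$ consists of all four.

In particular $B$ is smooth. As $S$ is smooth along $S\setminus U$, the local equation shows that $Y$ is smooth over $S\setminus U$. Over $U$ it is smooth by (i).

(iii) The cubic $\cC$ meets $B$ transversally: it meets $\ell_0$ in three distinct points of the plane at infinity, and the other lines do not lie in that plane. So its preimage $\widetilde\cC\subset Y$ is a smooth connected double cover of $\cC$ with six branch points. By Riemann--Hurwitz it has genus $4$. It meets the reduced preimages $\tilde\ell_0,\dots,\tilde\ell_3$ of the lines transversally, in $3,1,1,1$ points respectively.

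By adjunction, a line in the smooth locus of a quartic has self-intersection $-2$. Hence $(2\tilde\ell_i)^2=2\cdot(-2)$, and the $\tilde\ell_i$ are disjoint smooth rational curves with $\tilde\ell_i^{\,2}=-1$. By Castelnuovo's criterion they contract to four points of a smooth projective surface $\cA$. The image $\cD$ of $\widetilde\cC$ contains these points, so $\cA\setminus\cD=\cF$. At the image of $\tilde\ell_0$ it has three smooth branches with distinct tangents, and elsewhere it is smooth.\done

\section{Algebraic integrability}

It remains to bring in the vector fields.

\bigskip
\centerline{\bf Theorem}
\medskip
{\em Let $a\in\C$ be arbitrary and let $(h,k)$ satisfy $(*)$. Then $\cA$ is an abelian surface, and $\chi_H,\chi_K$ extend from $\cF=\cA\setminus\cD$ to linear vector fields on it. The curve $\cD$, of geometric genus $4$ with one $D_4$-singularity, defines a polarisation of type $(1,6)$.}

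\head{proof:} Near a general point of $\cD$, the surface $\cA$ is an unramified cover of $S$, with $\cD$ lying over $\cC$. There $1/x$ is a local equation of $\cD$. Since $y/x$ is not constant on $\cC$, the functions $1/x$ and $y/x$ are local coordinates. A polynomial of degree at most $d$ in $x,y,z$, divided by $x^d$, is holomorphic at such a point. Moreover $\xi/x^2$ is holomorphic and non-zero there, by \eqref{res} and $2\xi^2=R$. From $\dot x=\xi$, $\dot y=xw$ and \eqref{quad} we get
\[
\chi_H\Bigl(\frac1x\Bigr)=-\frac{\xi}{x^2}
\]
and
\[
\chi_H\Bigl(\frac yx\Bigr)=\frac{x^2w-y\xi}{x^2}
=\frac{x^2}{2\xi}\cdot\frac{x^2z-y^2-x^3(3y+ax)}{x^4}\,.
\]
Both functions are holomorphic, and the first does not vanish. So $\chi_H$ is holomorphic and transversal to $\cD$ at all but finitely many points of $\cD$. By part {\bf A} of the appendix, $\cA$ is an abelian surface and both fields are linear.

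An ordinary triple point is a singularity of type $D_4$, with $\delta$-invariant $3$. So $\cD$ has arithmetic genus $7$, and $\cD^2=12$ by adjunction. On an abelian surface an effective divisor of positive self-intersection is ample, and its type $(d_1,d_2)$ satisfies $d_1\mid d_2$ and $2d_1d_2=\cD^2$; see \cite[Ch.~3, 4]{BL}. As $6$ is square-free, the type is $(1,6)$.\done

\head{Remarks:} The following comparisons with \cite{SvS} are not used in the proof.

\smallskip\noindent
1) In terms of the value $g=-6k$ of $G$, the four factors in $(*)$ are constant multiples of
\[ g,\qquad 2a^3+9g,\qquad 3h^2+2g,\qquad 4a^3+27h^2+18g .\]
These are exactly the factors of the discriminant of the moment map computed in \cite[\S8]{SvS}.

\smallskip\noindent
2) The quotient of the Painlev\'e curve by its involution is given in \cite[\S8]{SvS} by an equation that can be written as
\[ 6v^2(2t+a)^2+18hv(2t+a)+4t^3-6at^2-9g=0 .\]
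The Painlev\'e curve itself is obtained by adjoining $\sqrt v$. The substitution $t=3\lambda$, $v=-3z/(6\lambda+a)$ turns this equation into that of $\cC$, and the double cover into the one defined by \eqref{res}.

\section{The case $a=0$}

Let $\rho:=e^{2\pi i/6}$ and $E:=\C/\Z[\rho]$. The next statement completes the proof of the theorem of section 1.

\head{Proposition:} If $a=0$, then $\cA\simeq E\times E$.

\head{proof:} Give $q,x$ weight $2$ and $p,\xi$ weight $3$. Then $H$ and $K$ are homogeneous of weights $6$ and $12$, so they are invariant under
\[ \sigma:(q,x,p,\xi)\mapsto(\rho^2q,\rho^2x,\rho^3p,\rho^3\xi). \]
Since $\sigma$ multiplies the symplectic form by $\rho^5$, we have $\sigma_*\chi_H=\rho^5\chi_H$ and $\sigma_*\chi_K=\rho^5\chi_K$.

Write $\cA=\C^2/\Lambda$. A rational map between abelian varieties is a homomorphism followed by a translation \cite[\S\S1.2, 4.9]{BL}. For the map induced by $\sigma$, the linear part is the scalar $\rho^5$. Thus $\Lambda$ is a torsion-free module of rank two over the principal ideal domain $\Z[\rho]$, and so it is free. A basis of this module spans $\C^2$ over $\C$, and identifies $\cA$ with $(\C/\Z[\rho])^2$.\done

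\section{Appendix}

\noindent{\bf A.} We prove the form of the complex Liouville theorem used above; compare \cite[Theorem 6.22]{ACI}.

\head{Theorem:} Let $X$ be a smooth connected projective surface and $D\subset X$ a curve. Let $V,W$ be commuting, pointwise independent, holomorphic vector fields on $X\setminus D$. Suppose that $V$ extends holomorphically and transversally to $D$ at all but finitely many points of $D$. Then $X$ is an abelian surface, and $V,W$ extend to linear vector fields.

\head{proof:} Around a smooth point of $D$ at which $V$ is holomorphic and transversal, choose a bidisc with coordinates $t,u$ such that $V=\partial_t$ and $D=\{t=0\}$. For $t\neq0$ write $W=\alpha\partial_t+\beta\partial_u$, where $\beta$ has no zeros. As $[V,W]=0$, the functions $\alpha,\beta$ depend only on $u$. So $W$ extends over $t=0$ and stays independent of $V$.

By Hartogs' theorem both fields extend over the remaining finitely many points. The section $V\wedge W$ of the line bundle $\wedge^2T_X$ has at most finitely many zeros, and hence none. Since $X$ is compact, the flows define a holomorphic action of $\C^2$. All its orbits are open, so there is only one. Thus $X=\C^2/\Lambda$ for a discrete cocompact subgroup $\Lambda$, and $V,W$ are the coordinate fields.\done

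\noindent{\bf B.} To verify \eqref{phi}, put $c:=k-az$ and $e:=az-3y^2-4hy-3k$. Then
\begin{align*}
MN&=(yz+cx)\bigl(-yz+(c-3y^2)x-2ayx^2-4(h+3y)x^4-4ax^5\bigr),\\
LT&=(y^2-4zx^2)\bigl(z^2+3yzx+ex^2+2ayx^3+a^2x^4\bigr).
\end{align*}
The coefficients of the powers of $x$ are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
 & MN & LT\\ \hline
1 & -y^2z^2 & y^2z^2\\
x & -3y^3z & 3y^3z\\
x^2 & c^2-3cy^2-2ay^2z & ey^2-4z^3\\
x^3 & -2acy & 2ay^3-12yz^2\\
x^4 & -4(h+3y)yz & a^2y^2-4ez\\
x^5 & -4(h+3y)c-4ayz & -8ayz\\
x^6 & -4ac & -4a^2z
\end{array}
\]
Adding the two columns and dividing by $x^2$ gives the equation of $S$:
\begin{align*}
\Phi={}&(k-az)^2-4z^3+2ay^2z-3y^4-4hy^3-6ky^2\\
&+(2ay^3-12yz^2+2a^2yz-2aky)\,x\\
&+(a^2y^2-4az^2+12hyz+12kz)\,x^2\\
&+(4ahz-12ky-4hk)\,x^3-4ak\,x^4 .
\end{align*}

\begin{thebibliography}{AvMV}

\bibitem[AvM]{AvM} M. Adler, P. van Moerbeke, {\em The algebraic integrability of geodesic flow on $SO(4)$}, with an appendix by D. Mumford, Invent. Math. {\bf 67} (1982), 297--331.

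\bibitem[AvMV]{ACI} M. Adler, P. van Moerbeke, P. Vanhaecke, {\em Algebraic integrability, Painlev\'e geometry and Lie algebras}, Springer, 2004.

\bibitem[Ba]{Bauer} Th. Bauer, {\em Projective images of Kummer surfaces}, Math. Ann. {\bf 299} (1994), 155--170.

\bibitem[BL]{BL} Ch. Birkenhake, H. Lange, {\em Complex abelian varieties}, second edition, Springer, 2004.

\bibitem[MP]{MP} A. J. Maciejewski, M. Przybylska, {\em All meromorphically integrable 2D Hamiltonian systems with homogeneous potential of degree 3}, Phys. Lett. A {\bf 327} (2004), 461--473.

\bibitem[PV]{PV} L. A. Piovan, P. Vanhaecke, {\em Integrable systems and projective images of Kummer surfaces}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 29} (2000), 351--392.

\bibitem[Se]{Semmel} M. Semmel, {\em The geometry of Lagrangian fibres}, Dissertation, Johannes Gutenberg-Universit\"at Mainz, 2012.

\bibitem[SvS]{SvS} M. Semmel, D. van Straten, {\em An abelian surface with $(1,6)$-polarization}, Nonlinearity {\bf 26} (2013), 2973--2992. Section numbers refer to arXiv:1211.6200.

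\end{thebibliography}

\end{document}
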